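\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rl}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\LN}[1]{\lVert #1\rVert_{[0,N]}}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}

\title{Exponential Stability of Nonsmooth Saddle-Point Dynamics:\\ Exact Conditions and Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

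\begin{document}
\maketitle

\begin{abstract}
This paper determines when the saddle-point dynamics of an augmented Lagrangian are exponentially stable. For nonsmooth convex programs with equality and inequality constraints, we show that this happens if and only if the saddle-point operator satisfies a linear error bound. No smoothness, strong convexity, rank or uniqueness assumption is made. The result is a case of a theorem on arbitrary convex-concave functions, which states that damping in one of the two variables, together with the error bound, yields exponential decay. The rate is explicit, involves no Lipschitz constant, and is optimal up to a universal factor. The proof rests on an equipartition inequality between primal and dual oscillations, which also gives polynomial rates under H\"older error bounds. As an application, the classical projected primal-dual dynamics of smooth, strongly convex programs with linearly independent affine constraints are globally exponentially stable. This disproves a conjecture of Qu and Li.
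\end{abstract}

\section{Introduction}\label{sec1}

Saddle-point dynamics descend a Lagrangian in the primal variable and ascend it in the multiplier. When the objective is separable and the constraints are local, a network of agents can run them using only information from neighbors, which explains their use in power systems, congestion control and resource allocation. Their asymptotic convergence is well understood. Their speed is harder to assess, because the Lagrangian is affine in the multiplier and so dissipates no energy in that variable directly. The difficulty is greatest when inequality constraints enter through exact penalties or projections, since the vector field is then discontinuous. Our goal is to identify the property of the optimization problem that decides whether convergence is exponential, and to express the rate in terms of it.

\subsection*{Literature Review}

Saddle-point dynamics go back to~\cite{AHU}. Asymptotic convergence of the projected version is studied in~\cite{Ven,FP,CMC,Goe}. Our point of departure is the work of Niederl\"ander and Cort\'es~\cite{NC,CN}, who introduce an exact-penalty and a projected dynamics for nonsmooth convex programs. Their exponential estimate~\cite[Theorem 3.6]{NC} covers equality constraints of full rank, a $\mathcal C^{1,1}$ objective with positive definite generalized Hessian, and an augmentation parameter $\mu\in(0,1)$. The case of inequality constraints is left open~\cite[Remark 3.9]{NC}.

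For smooth, strongly convex problems with equality constraints only, exponential rates are given in~\cite{QL} and tight worst-case rates in~\cite{OJ}. Most work on inequality constraints and nonsmooth terms replaces the dynamics by a continuous one. This is the case for the augmented dynamics of~\cite{QL}, extended in~\cite{TQL} to smooth nonlinear constraints with linearly independent active gradients and in~\cite{LZN} to partially strongly convex objectives. It is also the case for the proximal augmented Lagrangian flow of~\cite{DKJ}. The broadest sufficient conditions we know for the latter are those of~\cite{OPJ}, which treat polyhedral and group-lasso terms or impose a range condition on the constraint matrices; that range condition is shown there to be unavoidable for global results over the whole problem class. For general saddle functions,~\cite{YLM} obtains exponential rates under strong convexity and strong concavity. Qu and Li~\cite[Remark 2]{QL} observe that Lyapunov functions with cross terms are incompatible with the Euclidean projection of the multipliers, and conjecture that the classical projected dynamics are not exponentially stable. Exponential stability has since been obtained after a change of metric~\cite{Ban}, and semi-globally for the discrete-time projected algorithm with smooth data~\cite{BNP}.

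Error bounds are a standard source of linear rates for proximal methods~\cite{Roc76,Luq,Fer}. Those methods damp rotations, whereas the flow does not, so their analysis does not carry over. The idea closest to ours is the identity $\frac{\mathrm d}{\mathrm dt}L=\nm{\dot y}^2-\nm{\dot x}^2$, noted in~\cite{Ven} and used in~\cite{Nie} to pass from primal to dual velocities for smooth, strongly convex problems. We replace it by an inequality that couples two different times and needs no smoothness. Its role is analogous to that of the equipartition of energy in the study of damped wave equations~\cite{Kom}.

\subsection*{Statement of Contributions}

Our first contribution concerns arbitrary convex-concave functions. We show that, in mean square, a trajectory oscillates equally in its two variables on every time scale (Proposition~\ref{pr:equi}). We deduce that an error bound and damping in one variable imply exponential convergence, and that the error bound is necessary (Theorem~\ref{th:exp}). H\"older versions of the hypotheses give polynomial rates (Theorem~\ref{th:poly}). Our second contribution is a necessary and sufficient condition for exponential stability of both dynamics of~\cite{NC}, valid for every $\mu>0$ and for nonsmooth objectives and inequality constraints (Theorem~\ref{th:char}). To our knowledge, earlier work gives no condition that is both necessary and sufficient for each individual nonsmooth problem. We verify the condition for piecewise linear-quadratic programs and for piecewise smooth, strongly convex programs, allowing degenerate constraints and nonunique multipliers. Our third contribution is the global exponential stability of the projected primal-dual dynamics in the setting of~\cite{QL}, with a rate of optimal order (Theorem~\ref{th:pd}).

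\subsection*{Organization}

Section~\ref{sec2} collects facts on saddle functions and their flows. Section~\ref{sec3} proves the general convergence results, and Section~\ref{sec4} applies them to convex programs. Section~\ref{sec5} treats the projected primal-dual dynamics and gives examples. Section~\ref{sec6} concludes. The Appendix contains two elementary lemmas.

\section{Preliminaries}\label{sec2}

We write $P_C$ for the Euclidean projection onto a closed convex set $C$, and $T_C(x)$ and $N_C(x)$ for its tangent and normal cones at $x$. For a function $u$ of time, $\LN{u}=(\int_0^N\nm{u(t)}^2\,\mathrm dt)^{1/2}$. Sections~\ref{sec2} and~\ref{sec3} use no compactness and hold verbatim in real Hilbert spaces.

\subsection{Saddle Functions}

Let $X$ and $Y$ be nonempty closed convex subsets of Euclidean spaces, and let $L:X\times Y\to\rl$ be continuous and convex-concave. We assume throughout that $L$ has a saddle point. The set of saddle points is a closed convex product $Z=S\times M$, on which $L$ takes a constant value $L^\star$. The set $M$ consists of the maximizers of the dual function $\theta(y)=\inf_{x\in X}L(x,y)$. We set $d(z)=\dist(z,Z)$.

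The \emph{saddle-point operator} $\TT$ assigns to $z=(x,y)\in X\times Y$ the set of all $\xi=(\xi_x,\xi_y)$ such that
\begin{equation}\label{eq:sub}
L(x,v)-L(u,y)\le\ip{\xi_x}{x-u}+\ip{\xi_y}{y-v}\qquad\text{for all }(u,v)\in X\times Y.
\end{equation}
Equivalently, $\xi_x$ is a subgradient of $L(\cdot,y)$ on $X$ and $\xi_y$ is a subgradient of $-L(x,\cdot)$ on $Y$. The operator $\TT$ is maximal monotone~\cite{Roc70b}, and $Z=\TT^{-1}(0)$. Hence, for $\tau>0$, the resolvent $J_\tau=(I+\tau\TT)^{-1}$ is everywhere defined and nonexpansive, its set of fixed points is $Z$, and $(z-J_\tau z)/\tau\in\TT(J_\tau z)$.

\subsection{Set-Valued Dynamical Systems}

The saddle-point dynamics of $L$ are
\begin{equation}\tag{SD}\label{SD}
\dot z\in-\TT(z),\qquad z(0)=z_0\in\dom\TT.
\end{equation}

\begin{lemma}[Existence and uniqueness {\cite[Theorem 3.1]{Bre}}]\label{lm:brezis}
The inclusion~\eqref{SD} has a unique absolutely continuous solution on $[0,+\infty)$, and it stays in $\dom\TT$. For almost every $t$, the vector $-\dot z(t)$ is the least-norm element of $\TT(z(t))$, and $\nm{\dot z(t)}\le\nm{\xi}$ for all $\xi\in\TT(z_0)$. The distance between two solutions is nonincreasing.
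\end{lemma}

We write $d_0=d(z_0)$. Since $\frac12d^2$ has gradient $z-P_Zz$, solutions satisfy
\begin{equation}\label{eq:diss}
\frac{\mathrm d}{\mathrm dt}\,\frac12d(z)^2=-\ip{-\dot z}{z-P_Zz}\le0 .
\end{equation}
For $s\le t$, we have $\nm{z(t)-P_Zz(s)}\le d(z(s))$. The projection inequality then gives
\begin{equation}\label{eq:fejer}
\nm{P_Zz(t)-P_Zz(s)}^2\le d(z(s))^2-d(z(t))^2 .
\end{equation}
Also $\nm{z(t)-z(s)}\le2d(z(s))$. Any decay estimate for $d(z(t))$ therefore implies convergence to a single saddle point at the same rate.

By a \emph{ball} we mean a set $B=\{z\mid\nm{z-z^\circ}\le R\}$ with $z^\circ\in Z$ and $R\in(0,+\infty]$. Balls are invariant under~\eqref{SD} and under every $J_\tau$. We say that $Z$ is \emph{exponentially stable on $B$} if there are $C\ge1$ and $\gamma>0$ such that $d(z(t))\le C\ee^{-\gamma t}d_0$ for all $t\ge0$ and all solutions starting in $B$. Stability is \emph{semi-global} if this holds on every bounded ball, and \emph{global} if it holds for $R=+\infty$.

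\section{Saddle-Point Dynamics of Convex-Concave Functions}\label{sec3}

We consider three conditions on a ball $B$. Each is required for all $z\in B$ and $\xi\in\TT(z)$, with positive constants $\sigma$, $\alpha$, $\mu$:
\begin{align}
\nm{\xi}&\ge\sigma\,d(z),\tag{E}\label{E}\\
\ip{\xi}{z-P_Zz}&\ge\alpha\dist(x,S)^2,\tag{D1}\label{D1}\\
\ip{\xi}{z-P_Zz}&\ge\nm{\xi_y}^2/\mu.\tag{D2}\label{D2}
\end{align}
Condition~\eqref{E} is the error bound, also known as metric subregularity. The other two express partial damping. Condition~\eqref{D1} holds when $L$ is strongly convex in $x$, and~\eqref{D2} holds for augmented Lagrangians (Section~\ref{sec4}).

Monotonicity alone cannot turn these conditions into convergence. The maximal monotone operator $(x,y_1,y_2)\mapsto(x,y_2,-y_1)$ satisfies~\eqref{E} and~\eqref{D1}, yet its flow has periodic orbits. We first isolate the feature of saddle functions that rules this out.

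\subsection{Convergence Analysis}

\begin{lemma}[Two-point inequality]\label{lm:two}
Let $\xi\in\TT(z)$, $\xi'\in\TT(z')$ and $z^\star\in Z$. Then
\[
\ip{\xi_x}{x'-x^\star}+\ip{\xi_y'}{y-y^\star}\le\ip{\xi}{z-z^\star}+\ip{\xi'}{z'-z^\star}.
\]
\end{lemma}
\begin{proof}
Apply~\eqref{eq:sub} at $z$ with $(u,v)=(x',y^\star)$, and at $z'$ with $(u,v)=(x^\star,y)$:
\begin{align*}
L(x,y^\star)-L(x',y)&\le\ip{\xi}{z-z^\star}-\ip{\xi_x}{x'-x^\star},\\
L(x',y)-L(x^\star,y')&\le\ip{\xi'}{z'-z^\star}-\ip{\xi'_y}{y-y^\star}.
\end{align*}
The left-hand sides add up to $L(x,y^\star)-L(x^\star,y')\ge0$.
\end{proof}

The lemma is an instance of the cyclic monotonicity that $\TT$ acquires when $y$ and $\xi_y$ are exchanged, cf.~\cite[Section 37]{Roc70}. We use it with $z$ at the present time and $z'$ ranging over the future. Given $\tau>0$ and a bounded measurable function $u$ on $[0,+\infty)$, define
\[
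\bar u(s)=\frac1\tau\int_s^{\infty}\ee^{-(t-s)/\tau}u(t)\,\mathrm dt .
\]
Then $\tau\dot{\bar u}=\bar u-u$. This and the other properties of the average that we need are in Lemma~\ref{lm:avg}. The difference $u-\bar u$ measures the oscillation of $u$ on the time scale $\tau$.

\begin{proposition}[Equipartition]\label{pr:equi}
Every solution of~\eqref{SD} satisfies, for all $\tau,N>0$,
\[
\Big|\,\LN{y-\bar y}^2-\LN{x-\bar x}^2\Big|\le\tfrac52\,\tau d_0^2 .
\]
\end{proposition}
\begin{proof}
Translate the variables so that $P_Zz_0=0$. Then $\nm{z}\le d_0$ and $\nm{\bar z}\le d_0$ at all times. Put $E=\frac12\nm{z}^2$. Lemma~\ref{lm:two} with $z^\star=0$ gives, for almost all $s$ and $t$,
\[
-\ip{\dot x(s)}{x(t)}-\ip{\dot y(t)}{y(s)}\le-\dot E(s)-\dot E(t).
\]
Averaging over $t\ge s$ yields, at time $s$,
\begin{equation}\label{eq:avg2}
-\ip{\dot x}{\bar x}-\ip{\dot{\bar y}}{y}\le-\dds(E+\bar E).
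\end{equation}
From $\tau\dot{\bar z}=\bar z-z$ we obtain the identities
\begin{align*}
-\ip{\dot x}{\bar x}&=\dds\Big(\frac12\nm{x-\bar x}^2-\frac12\nm{x}^2\Big)-\frac1\tau\nm{x-\bar x}^2,\\
-\ip{\dot{\bar y}}{y}&=\frac1\tau\nm{y-\bar y}^2-\dds\,\frac12\nm{\bar y}^2 .
\end{align*}
Substituting them in~\eqref{eq:avg2} gives
\[
\nm{y-\bar y}^2-\nm{x-\bar x}^2\le-\tau\dot W,\qquad
W=\frac12\nm{x-\bar x}^2+\frac12\nm{y}^2+\bar E-\frac12\nm{\bar y}^2 .
\]
Jensen's inequality gives $\bar E\ge\frac12\nm{\bar z}^2$, so $W\ge0$. Moreover,
\[
W\le\nm{x}^2+\nm{\bar x}^2+\tfrac12\nm{y}^2+\bar E\le\tfrac52d_0^2 .
\]
Integration over $[0,N]$ proves one of the two inequalities. The other follows by applying it to the convex-concave function $(y,x)\mapsto-L(x,y)$, which generates the same dynamics.
\end{proof}

We next bound the length of a proximal step of arbitrary size $\tau$ taken from the trajectory. The first step of the proof is the usual comparison between averages of a monotone flow and its resolvent, cf.~\cite{Bre}.

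\begin{proposition}[Comparison with the resolvent]\label{pr:res}
Every solution of~\eqref{SD} satisfies, for all $\tau,N>0$,
\[
\LN{z-J_\tau z}\le\sqrt2\,\Delta+4\sqrt\tau\,d_0,\qquad
\Delta=\min\big\{\LN{\dist(x,S)},\ \tau\nm{\dot y}_{[0,\infty)}\big\}.
\]
\end{proposition}
\begin{proof}
We keep the normalization $P_Zz_0=0$ and the notation $E$. Fix $s$, and let $w=J_\tau z(s)$ and $\zeta=(z(s)-w)/\tau\in\TT(w)$. By monotonicity, $\ip{-\dot z(t)-\zeta}{z(t)-w}\ge0$ for almost all $t$. Averaging over $t\ge s$ gives
\[
0\le-\dot{\bar E}+\ip{\dot{\bar z}}{w}-\ip{\zeta}{\bar z-w}
=-\dot{\bar E}+\ip{\dot{\bar z}}{\bar z}-\ip{\dot{\bar z}+\zeta}{\bar z-w}.
\]
Since $\dot{\bar z}+\zeta=(\bar z-w)/\tau$, this reads $\nm{\bar z-J_\tau z}^2\le-\tau\dds(\bar E-\frac12\nm{\bar z}^2)$. The function being differentiated takes values in $[0,\frac12d_0^2]$, so
\begin{equation}\label{eq:step1}
\LN{\bar z-J_\tau z}^2\le\tfrac12\tau d_0^2 .
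\end{equation}

We now bound the oscillation of each variable. Write $x=\pi+\rho$ with $\pi=P_Sx$. Then $\nm{\rho}=\dist(x,S)\le d_0$, and Lemma~\ref{lm:avg}(iii) gives
\[
\LN{\rho-\bar\rho}\le\LN{\dist(x,S)}+\sqrt\tau\,d_0 .
\]
Let $\delta=d(z)^2$. By Jensen's inequality and~\eqref{eq:fejer}, $\nm{\pi-\bar\pi}^2\le\delta-\bar\delta=-\tau\dot{\bar\delta}$. Hence $\LN{\pi-\bar\pi}\le\sqrt\tau\,d_0$, and
\[
\LN{x-\bar x}\le\LN{\dist(x,S)}+2\sqrt\tau\,d_0 .
\]
The difference $\bar y-y$ is $\tau$ times the average of $\dot y$. Lemma~\ref{lm:avg}(ii) thus gives $\LN{y-\bar y}\le\tau\nm{\dot y}_{[0,\infty)}$.

The smaller of the two oscillations is therefore at most $\Delta+2\sqrt\tau\,d_0$. By Proposition~\ref{pr:equi},
\[
\LN{z-\bar z}^2\le2\big(\Delta+2\sqrt\tau\,d_0\big)^2+\tfrac52\tau d_0^2\le\big(\sqrt2\,\Delta+\sqrt{21\tau/2}\;d_0\big)^2 .
\]
The claim follows from~\eqref{eq:step1}, because $\sqrt{21/2}+\sqrt{1/2}<4$.
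\end{proof}

\subsection{Performance Characterization}

The following is our main result.

\begin{theorem}[Exponential convergence]\label{th:exp}
Let $B$ be a ball.
\begin{enumerate}[(i)]
\item Suppose that~\eqref{E} and one of~\eqref{D1},~\eqref{D2} hold on $B$. Let $\tau>0$, and set $c_\tau=1/\sqrt\alpha$ under~\eqref{D1} and $c_\tau=\tau\sqrt\mu$ under~\eqref{D2}. Then every solution starting in $B$ satisfies
\begin{equation}\label{eq:rate}
d(z(t))\le\sqrt{\ee}\;\ee^{-\gamma t}d_0,\qquad
\gamma=\frac12\Big(1+\frac1{\sigma\tau}\Big)^{-2}\big(c_\tau+4\sqrt\tau\big)^{-2}.
\end{equation}
The choice $\tau=1/\sigma$ gives
\[
\gamma\ge\frac{\min\{\sigma,\alpha\}}{200}\ \text{ under~\eqref{D1}},\qquad
\gamma\ge\frac{\min\{\sigma,\sigma^2/\mu\}}{200}\ \text{ under~\eqref{D2}}.
\]
\item Conversely, if $Z$ is exponentially stable on $B$ with constants $C$ and $\gamma$, then~\eqref{E} holds on $B$ with $\sigma=\gamma/(2\log(2C))$.
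\end{enumerate}
In particular, under either damping condition, exponential stability on $B$ is equivalent to~\eqref{E}.
\end{theorem}
\begin{proof}
(i) For $z\in B$, the point $J_\tau z$ lies in $B$, and~\eqref{E} gives $\sigma d(J_\tau z)\le\nm{z-J_\tau z}/\tau$. Hence
\begin{equation}\label{eq:EB}
d(z)\le\Big(1+\frac1{\sigma\tau}\Big)\nm{z-J_\tau z},\qquad z\in B .
\end{equation}
Integrating~\eqref{eq:diss} gives $\nm{\dist(x,S)}_{[0,\infty)}^2\le d_0^2/(2\alpha)$ under~\eqref{D1}, and $\nm{\dot y}_{[0,\infty)}^2\le\mu d_0^2/2$ under~\eqref{D2}. In both cases $\sqrt2\,\Delta\le c_\tau d_0$. We combine~\eqref{eq:EB} with Proposition~\ref{pr:res} and let $N\to+\infty$. Since the solution can be restarted at any time $s$, we get
\[
\int_s^\infty d(z(t))^2\,\mathrm dt\le\frac1{2\gamma}\,d(z(s))^2,\qquad s\ge0 .
\]
As $d(z(t))$ is nonincreasing, Lemma~\ref{lm:HK} yields~\eqref{eq:rate}. For $\tau=1/\sigma$, we have $\gamma=\frac18(c_\tau+4/\sqrt\sigma)^{-2}$, which gives the stated bounds.

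(ii) Let $z_0\in B$ and $\xi\in\TT(z_0)$. By Lemma~\ref{lm:brezis},
\begin{equation}\label{eq:speed}
d_0\le t\nm{\xi}+d(z(t)),\qquad t\ge0.
\end{equation}
At $t=\log(2C)/\gamma$, the last term is at most $d_0/2$.
\end{proof}

\begin{remark}[Optimality of the rate]
By~(ii), no estimate of the form $d(z(t))\le\sqrt\ee\,\ee^{-\gamma t}d_0$ can hold with $\gamma$ larger than $2.4$ times the best constant in~\eqref{E}. The terms $\alpha$ and $\sigma^2/\mu$ are also needed. For $a>\alpha$, the function $L(x,y)=\frac\alpha2x^2+axy$ satisfies~\eqref{D1}, \eqref{D2} with $\mu=a^2/\alpha$, and~\eqref{E} with $\sigma=a-\alpha$. Its exact decay rate is $\alpha/2$, and $\sigma^2/(2\mu)\to\alpha/2$ as $a\to+\infty$. In this regime,~\eqref{eq:rate} even has the right leading constant. Taking $\tau=(\alpha\sigma)^{-1/2}$ gives $\gamma/\alpha\to1/2$ as $\sigma/\alpha\to+\infty$, and taking $\tau=(\mu\sigma)^{-1/2}$ gives $\gamma\mu/\sigma^2\to1/2$ as $\sigma/\mu\to0$. We have not optimized the factor $200$.
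\end{remark}

When $S=\{x^\star\}$, the hypotheses follow from growth conditions on the primal and the dual problem. For the ball with center $(x^\star,y^\circ)$ and radius $R$, these are
\begin{align}
L(x,y^\star)-L^\star&\ge\alpha\nm{x-x^\star}^2,\tag{G1}\label{G1}\\
L^\star-\theta(y)&\ge\beta\dist(y,M)^2,\tag{G2}\label{G2}
\end{align}
with $\alpha,\beta>0$, for all $x\in X$ within distance $R$ of $x^\star$ and all $y^\star\in M$, $y\in Y$ within distance $R$ of $y^\circ$. Links of this kind between growth and error bounds are known in related settings~\cite{Fer,LL}. We include a proof to obtain explicit constants.

\begin{corollary}[Primal and dual growth]\label{co:growth}
Let $S=\{x^\star\}$, and let~\eqref{G1} and~\eqref{G2} hold for $B$. Then every solution starting in $B$ satisfies
\[
d(z(t))\le\sqrt\ee\,\exp\Big(-\frac{\min\{\alpha,\beta\}}{400}\,t\Big)\,d_0 .
\]
\end{corollary}
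\begin{proof}
Let $c=\min\{\alpha,\beta\}$, $z\in B$ and $\xi\in\TT(z)$. Put $y^\star=P_My$ and $D=\ip{\xi}{z-P_Zz}\le\nm{\xi}d(z)$. By~\eqref{eq:sub} with $v=y^\star$ and by~\eqref{G1},
\begin{equation}\label{eq:g1}
L(u,y)-L^\star\ge\alpha\nm{x-x^\star}^2-D+\ip{\xi_x}{u-x^\star},\qquad u\in X.
\end{equation}
Taking $u=x^\star$ proves~\eqref{D1}.

We claim that~\eqref{E} holds with $\sigma=4c/9$. This is clear if $\nm{\xi}>\alpha R$, so let $\nm{\xi}\le\alpha R$. By~\eqref{G1} and convexity, $L(u,y^\star)-L^\star\ge\alpha\min\{\nm{u-x^\star},R\}\nm{u-x^\star}$ for all $u\in X$. Therefore
\begin{equation}\label{eq:g2}
L(u,y^\star)-L^\star\ge-\ip{\xi_x}{u-x^\star}-\frac{\nm{\xi}^2}{4\alpha},\qquad u\in X.
\end{equation}
Let $\hat y=(y+y^\star)/2$, so that $\dist(\hat y,M)=\frac12\dist(y,M)$. We add~\eqref{eq:g1} and~\eqref{eq:g2}, use the concavity of $L(u,\cdot)$, and take the infimum over $u$. Together with~\eqref{G2} at $\hat y$, this gives
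\[
\frac\beta2\dist(y,M)^2\le2\big(L^\star-\theta(\hat y)\big)\le D+\frac{\nm{\xi}^2}{4\alpha}-\alpha\nm{x-x^\star}^2 .
\]
Thus $\frac c2d(z)^2\le\nm{\xi}d(z)+\nm{\xi}^2/(4c)$. The claim follows since $\frac49+\frac14(\frac49)^2<\frac12$. Now~\eqref{eq:rate} with $\tau=1/\sigma$ gives $\gamma\ge c/392$.
\end{proof}

Because Proposition~\ref{pr:res} holds on every time scale, it also covers problems in which~\eqref{E} fails. For $q,r\ge2$, let (E$_q$) be the condition $\nm{\xi}\ge\sigma d(z)^{q-1}$, and let (D1$_r$) be~\eqref{D1} with the exponent $2$ replaced by $r$.

\begin{theorem}[Polynomial convergence]\label{th:poly}
Suppose that {\rm(E$_q$)} and one of {\rm(D1$_r$)},~\eqref{D2} hold on a bounded ball $B$. Set $k=\max\{q,r\}$ in the first case and $k=2q-2$ in the second. Then there is $c>0$ such that every solution starting in $B\setminus Z$ satisfies
\begin{equation}\label{eq:half}
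d(z(t))\le d_0/2\qquad\text{for }t\ge c\,d_0^{2-k}.
\end{equation}
If $k>2$, then $d(z(t))=O(t^{-1/(k-2)})$. Conversely, for any $k\ge2$, property~\eqref{eq:half} implies {\rm(E$_k$)}.
\end{theorem}
\begin{proof}
Let $\tau=\sigma^{-1}(d_0/4)^{2-q}$. If $z\in B$ and $\nm{z-J_\tau z}\le d_0/4$, then (E$_q$) gives $d(J_\tau z)\le d_0/4$, and so $d(z)\le d_0/2$. Consequently, if $d(z(N))>d_0/2$, then $\nm{z-J_\tau z}>d_0/4$ on all of $[0,N]$. Proposition~\ref{pr:res} then gives
\[
\frac14\le\frac{\sqrt2\,\Delta}{d_0\sqrt N}+4\sqrt{\frac\tau N}.
\]
One of the two terms on the right is at least $1/8$. If it is the second, then $N\le1024\tau$. Suppose it is the first. Under (D1$_r$), equation~\eqref{eq:diss} and H\"older's inequality give $\Delta\le\sqrt N\,(d_0^2/(2\alpha N))^{1/r}$, so $N\le(8\sqrt2)^rd_0^{2-r}/(2\alpha)$. Under~\eqref{D2}, we have $\sqrt2\,\Delta\le\tau\sqrt\mu\,d_0$, so $N\le64\mu\tau^2$. Since $d_0\le R$, each of these bounds is at most a constant multiple of $d_0^{2-k}$. This proves~\eqref{eq:half}.

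Let $k>2$, and let $t_j$ be the first time at which $d(z(t))=2^{-j}d_0$. Applying~\eqref{eq:half} at $t_0,\dots,t_j$ and summing the geometric series gives $t_{j+1}\le c'(2^{-j}d_0)^{2-k}$, with $c'$ independent of $j$. Hence $d(z(t))\le(c'/t)^{1/(k-2)}$ on $[t_j,t_{j+1}]$. The converse follows from~\eqref{eq:speed} with $t=c\,d_0^{2-k}$.
\end{proof}

\begin{remark}[Optimality of the exponent]
The exponent $k=\max\{q,r\}$ cannot be lowered. For $r\le q$, take $L=|x|^r/r-|y|^q/q$ and $x_0=0$, so that $\dot y=-|y|^{q-2}y$. For $r\ge q$, take $L=|x|^r/r+xy$, for which $\frac{\mathrm d}{\mathrm dt}\frac12\nm{z}^2=-|x|^r\ge-\nm{z}^r$. Both functions satisfy (E$_q$) and (D1$_r$) on bounded balls. We do not claim that the exponent $2q-2$ is optimal.
\end{remark}

\section{Convex Optimization via Saddle-Point Dynamics}\label{sec4}

Consider the program
\begin{equation}\tag{P}\label{P}
\min\{f(x)\mid h(x)=0,\ g(x)\le0\},
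\end{equation}
where $f:\rl^n\to\rl$ and the components of $g:\rl^n\to\rl^m$ are convex, and $h(x)=Ax-b\in\rl^p$. We assume that~\eqref{P} has a solution and that some $\hat x$ satisfies $h(\hat x)=0$ and $g(\hat x)<0$. The matrix $A$ may have any rank, and the solution set may be unbounded. Let $f_\mu=f+\frac1{2\mu}\nm{h}^2$ and $G=\{x\mid g(x)\le0\}$. We consider three instances of~\eqref{SD}.
\begin{itemize}
\item[(SPD)] The \emph{saddle-point dynamics} of~\cite{NC}. Here $\mu\in(0,+\infty)$, $X=\rl^n$, $Y=\rl^p$, and
\[
L(x,\lambda)=f_\mu(x)+\ip{\lambda}{h(x)}+\kappa\sum_{i=1}^m\max\{0,g_i(x)\}.
\]
The parameter $\kappa$ exceeds the $\ell_\infty$-norm of some optimal multiplier of the inequality constraints.
\item[(SPLD)] The \emph{saddle-point-like dynamics} of~\cite{NC}. Here $\mu\in(0,+\infty)$, $X=G$, $Y=\rl^p$, and $L(x,\lambda)=f_\mu(x)+\ip{\lambda}{h(x)}$.
\item[(PD)] The \emph{projected primal-dual dynamics} of~\cite{AHU,FP,CMC}. Here $\mu\in(0,+\infty]$ with $f_\infty=f$, $X=\rl^n$, $Y=\rl^p\times\rl^m_{\ge0}$, and $L(x,\lambda,\nu)=f_\mu(x)+\ip{\lambda}{h(x)}+\ip{\nu}{g(x)}$.
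\end{itemize}
In each case $\dom\TT=X\times Y$, the set $Z$ is nonempty, $S$ is the solution set of~\eqref{P}, and $L^\star$ is its optimal value; see~\cite[Section 28]{Roc70} and~\cite[Lemma 3.1]{NC}.

The last two dynamics are usually written by projecting the velocity onto a tangent cone. The two formulations have the same solutions. Indeed, $P_{T_C(x)}v=v-P_{N_C(x)}v$ is the least-norm element of $v-N_C(x)$. A solution of the projected system therefore solves~\eqref{SD}, and the converse follows from the least-norm property in Lemma~\ref{lm:brezis}.

\begin{theorem}[Characterization of exponential stability]\label{th:char}
Consider {\rm(SPD)} or {\rm(SPLD)} with any $\mu>0$.
\begin{enumerate}[(i)]
\item The set $Z$ is exponentially stable on a ball $B$ if and only if~\eqref{E} holds on $B$. In that case, every solution starting in $B$ satisfies
\[
d(z(t))\le\sqrt\ee\,\exp\Big(-\frac{\min\{\sigma,\sigma^2/\mu\}}{200}\,t\Big)\,d_0 .
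\]
\item Suppose that~\eqref{P} has a unique solution. Then $Z$ is semi-globally exponentially stable if and only if~\eqref{G1} and~\eqref{G2} hold for every bounded ball. It is globally exponentially stable if and only if they hold with $R=+\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $L(x,\lambda)=\phi(x)+\frac1{2\mu}\nm{h(x)}^2+\ip{\lambda}{h(x)}$, where $\phi$ is $f$ plus either the penalty term or the indicator function of $G$. The elements of $\TT(x,\lambda)$ are
\[
\xi_x=\pi+\tfrac1\mu A^\top h(x)+A^\top\lambda,\qquad\xi_\lambda=-h(x),\qquad\pi\in\partial\phi(x).
\]
At a saddle point, $h(x^\star)=0$ and $-A^\top\lambda^\star\in\partial\phi(x^\star)$. By monotonicity of $\partial\phi$,
\[
\ip{\xi}{z-z^\star}=\ip{\pi+A^\top\lambda^\star}{x-x^\star}+\tfrac1\mu\nm{h(x)}^2\ge\tfrac1\mu\nm{\xi_\lambda}^2 .
\]
Thus~\eqref{D2} holds everywhere, and~(i) follows from Theorem~\ref{th:exp}. The subgradient inequality for $\phi$ at $x^\star$ also gives
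\begin{equation}\label{eq:aug}
\Gamma(x):=L(x,\lambda^\star)-L^\star\ge\tfrac1{2\mu}\nm{h(x)}^2,\qquad x\in X .
\end{equation}

In~(ii), sufficiency is Corollary~\ref{co:growth}. For necessity, fix $R$. By~(i), condition~\eqref{E} holds on the ball of radius $2R$ with some $\sigma>0$. Let $z=(x,\lambda)\in X\times Y$ lie in that ball, and let $w=(u,v)=J_{1/\sigma}z$. By~\eqref{eq:EB}, and by~\eqref{eq:sub} at $w$ tested with $z$,
\[
d(z)\le2\nm{z-w},\qquad\sigma\nm{z-w}^2\le L(x,v)-L(u,\lambda).
\]
For $z=(x^\star,\lambda)$, we have $L(x^\star,v)-L(u,\lambda)\le L^\star-\theta(\lambda)$. This proves~\eqref{G2} with $\beta=\sigma/4$. For $z=(x,\lambda^\star)$, we have $L(u,\lambda^\star)\ge L^\star$, and~\eqref{eq:aug} gives
\[
\sigma\nm{z-w}^2\le\Gamma(x)+\ip{v-\lambda^\star}{h(x)}\le\Big(1+\frac\mu\sigma\Big)\Gamma(x)+\frac\sigma2\nm{z-w}^2 .
\]
This proves~\eqref{G1} with $\alpha=\sigma^2/(8(\sigma+\mu))$.
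\end{proof}

\begin{remark}[Other augmented Lagrangians]
Part~(i) remains true for any $L$ as in Section~\ref{sec2} with $Y$ the whole space and
\[
L(x,y)=\min_w\Big\{\varphi(x,w)+\frac1{2\mu}\nm{w}^2-\ip{y}{w}\Big\},
\]
where $\varphi$ is closed, proper and convex and $X$ is the projection of its domain. Indeed, if $\xi\in\TT(x,y)$, then $\xi_y$ is the minimizing $w$, and $(\xi_x,y-\xi_y/\mu)\in\partial\varphi(x,\xi_y)$. Comparing with $(0,y^\star)\in\partial\varphi(x^\star,0)$ gives~\eqref{D2}. This class contains Rockafellar's augmented Lagrangian for inequality constraints~\cite{Roc76} and the proximal augmented Lagrangians of~\cite{DKJ,OPJ}.
\end{remark}

We now verify the conditions for broad classes of programs. Call a function \emph{piecewise smooth} if it is the maximum of finitely many convex functions with locally Lipschitz gradients. This class is closed under sums, nonnegative multiples and finite maxima. The use of Hoffman's bound below follows the treatment of degenerate multipliers in~\cite{HG}.

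\begin{proposition}[Dual growth]\label{pr:dual}
If $f,g_1,\dots,g_m$ are piecewise smooth, then~\eqref{G2} holds on every bounded subset of $Y$, for each of {\rm(SPD)}, {\rm(SPLD)} and {\rm(PD)}.
\end{proposition}
\begin{proof}
We begin with (PD). Fix $x^\star\in S$ and a bounded set $Y_0\subset Y$. For $y=(\lambda,\nu)\in Y$, define
\[
Q(y)=\partial f_\mu(x^\star)+A^\top\lambda+\sum_{i=1}^m\nu_i\,\partial g_i(x^\star),\qquad
\delta(y)=L^\star-L(x^\star,y)=-\ip{\nu}{g(x^\star)}\ge0 .
\]
The set $Q(y)$ is the subdifferential of $L(\cdot,y)$ at $x^\star$. Let $\pi(y)$ be its least-norm element. Then $y\in M$ if and only if $\pi(y)=0$ and $\delta(y)=0$.

The subdifferentials of $f_\mu$ and $g_i$ at $x^\star$ are polytopes. Each set $\{(\nu_i,\pi_i)\mid\nu_i\ge0,\ \pi_i\in\nu_i\partial g_i(x^\star)\}$ is thus a finitely generated cone, and $\Pi=\{(y,\pi)\mid y\in Y,\ \pi\in Q(y)\}$ is a polyhedron. Hoffman's bound~\cite{Hof} states that the distance to the solution set of a consistent finite system of linear equations and inequalities is at most a constant times the residual. Applying it to the system $(y,\pi)\in\Pi$, $\pi=0$, $\delta(y)=0$ gives $c>0$ with
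\begin{equation}\label{eq:hof}
\dist(y,M)\le c\big(\nm{\pi(y)}+\delta(y)\big),\qquad y\in Y.
\end{equation}

Near $x^\star$, each maximum is attained by a piece that is active at $x^\star$. Hence there are $\varepsilon,\ell>0$ such that
\[
L(x^\star+u,y)\le L(x^\star,y)+\max_{\pi\in Q(y)}\ip{\pi}{u}+\frac\ell2\nm{u}^2,\qquad\nm{u}\le\varepsilon,\ y\in Y_0 .
\]
Enlarge $\ell$ so that $\nm{\pi(y)}\le\varepsilon\ell$ on $Y_0$, and take $u=-\pi(y)/\ell$. Since $\ip{\pi}{\pi(y)}\ge\nm{\pi(y)}^2$ for all $\pi\in Q(y)$, we get $L^\star-\theta(y)\ge\delta(y)+\nm{\pi(y)}^2/(2\ell)$. As $\delta$ is bounded on $Y_0$, this and~\eqref{eq:hof} prove~\eqref{G2}.

The result for (SPD) is the case $m=0$ of the above, with $f$ replaced by the penalized objective.

For (SPLD), denote the dual function and its set of maximizers by $\theta_G$ and $M_G$. We keep $\theta$ and $M$ for (PD) with the same $\mu$. By~\eqref{eq:aug}, $\theta_G(\lambda)\ge L^\star-\frac\mu2\nm{\lambda-\lambda^\star}^2$ for any $\lambda^\star\in M_G$. Since $\theta_G(\lambda)$ is finite and $g(\hat x)<0$, Lagrange duality~\cite[Theorem 28.2]{Roc70} gives $\theta_G(\lambda)=\max_{\nu\ge0}\theta(\lambda,\nu)$, with the maximum attained at some $\nu(\lambda)$. In particular, $(\lambda,\nu)\in M$ implies $\lambda\in M_G$. The inequality $\theta_G(\lambda)\le f(\hat x)+\ip{\nu(\lambda)}{g(\hat x)}$ shows that $\nu(\lambda)$ is bounded when $\lambda$ is. For $\lambda$ in a bounded set, the first part therefore gives
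\[
L^\star-\theta_G(\lambda)\ge\beta\dist\big((\lambda,\nu(\lambda)),M\big)^2\ge\beta\dist(\lambda,M_G)^2 .\qedhere
\]
\end{proof}

\begin{corollary}[Classes of programs]\label{co:classes}
Under {\rm(SPD)} and {\rm(SPLD)}, the set $Z$ is semi-globally exponentially stable in each of the following cases:
\begin{enumerate}[(i)]
\item $f,g_1,\dots,g_m$ are piecewise smooth and $f_\mu$ is strongly convex on bounded sets;
\item $f$ is piecewise linear-quadratic and $g_1,\dots,g_m$ are piecewise affine.
\end{enumerate}
If $f$ and $g$ are only assumed to be semialgebraic, then every solution satisfies $d(z(t))=O(t^{-\varepsilon})$ for some $\varepsilon>0$.
\end{corollary}
\begin{proof}
In case~(i), the point $x^\star$ minimizes over $X$ the sum of $f_\mu$ and a convex function. It is therefore unique, and~\eqref{G1} holds for every bounded ball. Proposition~\ref{pr:dual} and Corollary~\ref{co:growth} apply.

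In case~(ii), the function $\phi$ is convex and piecewise linear-quadratic. The graph of $\partial\phi$, and hence that of $\TT$, is a finite union of polyhedra~\cite[Proposition 12.30]{RW}. For such maps, Robinson's theorem~\cite{Rob} provides $c,\varepsilon>0$ such that $d(z)\le c\nm{\xi}$ whenever $\xi\in\TT(z)$ and $\nm{\xi}\le\varepsilon$. So~\eqref{E} holds on a ball of radius $R$ with $\sigma=\min\{1/c,\varepsilon/R\}$, and Theorem~\ref{th:char} applies.

For semialgebraic data, $d(z)$ and $\nm{z-J_1z}$ are continuous semialgebraic functions with the same zeros. On a bounded ball, the \L{}ojasiewicz inequality~\cite[Corollary 2.6.7]{BCR} gives $q>2$ and $\sigma>0$ with $\sigma d(z)^{q-1}\le\nm{z-J_1z}$. If $\xi\in\TT(z)$, then $z=J_1(z+\xi)$, so $\nm{z-J_1z}\le\nm{\xi}$. Thus (E$_q$) holds, and Theorem~\ref{th:poly} applies with~\eqref{D2}.
\end{proof}

Case~(i) with $m=0$ and a single smooth piece contains the exponential stability asserted in~\cite[Theorem 3.6]{NC}, without the restrictions on $\mu$ and on the rank of $A$. Case~(ii) includes linear and convex quadratic programs.

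\section{Distributed Implementation}\label{sec5}

Suppose that $f$ is a sum of local objectives, that $g$ is differentiable, and that each constraint involves only mutually adjacent agents. Then (PD) is particularly simple to distribute. It needs no exact penalty parameter, and its projection acts on each multiplier separately:
\[
\dot x\in-\partial f_\mu(x)-A^\top\lambda-\sum_{i=1}^m\nu_i\nabla g_i(x),\qquad
\dot\lambda=h(x),\qquad
\dot\nu_i=\begin{cases}g_i(x),&\nu_i>0,\\ \max\{0,g_i(x)\},&\nu_i=0.\end{cases}
\]
The next result shows that the discontinuity is no obstacle to exponential convergence. It does not use the network structure.

\begin{theorem}[Projected primal-dual dynamics]\label{th:pd}
Consider {\rm(PD)}.
\begin{enumerate}[(i)]
\item Let $\mu\in(0,+\infty]$. If $f,g_1,\dots,g_m$ are piecewise smooth and $f_\mu$ is strongly convex on bounded sets, then $Z$ is semi-globally exponentially stable.
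\item Let $\mu=+\infty$. Suppose that $f$ is $m_f$-strongly convex with $\ell_f$-Lipschitz gradient, and that $(h(x),g(x))=Kx-k_0$ with $KK^\top\succeq aI$ and $a>0$. Then the saddle point $z^\star$ is unique, and every solution satisfies
\[
\nm{z(t)-z^\star}\le\sqrt\ee\,\exp\Big(-\frac1{800}\min\Big\{m_f,\frac a{\ell_f}\Big\}\,t\Big)\nm{z_0-z^\star}.
\]
For any $a>0$ and $0<m_f\le\ell_f$, no exponential rate larger than $2\min\{m_f,a/\ell_f\}$ is valid for all such problems.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(i) is proved exactly as Corollary~\ref{co:classes}(i).

In~(ii), condition~\eqref{G1} holds with $R=+\infty$ and $\alpha=m_f/2$. The conjugate $f^*$ is $1/\ell_f$-strongly convex, so $\theta(y)=-f^*(-K^\top y)-\ip{k_0}{y}$ is $a/\ell_f$-strongly concave. Its maximizer over the convex set $Y$ is therefore unique, and~\eqref{G2} holds with $R=+\infty$ and $\beta=a/(2\ell_f)$. Corollary~\ref{co:growth} gives the estimate.

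For the last claim, take $f(x)=\frac12(m_fx_1^2+\ell_fx_2^2)$ and the single constraint $\sqrt a\,x_2=0$. The dynamics are linear, and their eigenvalues are $-m_f$ and the roots of $s^2+\ell_fs+a$. One of these roots has real part at least $-2a/\ell_f$.
\end{proof}

\begin{remark}[The conjecture of Qu and Li]
The hypotheses of~(ii) are implied by those of~\cite{QL}, so the conjecture in~\cite[Remark 2]{QL} is false. The gain $\eta$ that multiplies the dual dynamics in that work is absorbed by rescaling $y$, which replaces $a$ by $\eta a$. For $\eta=1$, the rate proved in~\cite[Theorem 2]{QL} for the continuous substitute dynamics is at most
\[
\frac{a}{80\,\ell_f}\cdot\frac{a}{\nm{K}^2}\cdot\Big(\frac{m_f}{\ell_f}\Big)^4 ,
\]
whereas the rate in~(ii) does not depend on $\nm{K}$. We claim no improvement over~\cite{OJ} for smooth problems with equality constraints only.
\end{remark}

\begin{example}[A nonsmooth network problem]
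In~\cite[Example 5.1]{NC}, fifty agents minimize $\sum_i(x_i^4/4+|x_i|)$ subject to $x_i\le1/2$ and $Ax=b$. The matrix $A$ is circulant, with entries $1$ on the diagonal and $1/2$ on one adjacent diagonal, and $b_i=1/5$. Only asymptotic convergence is established there. The objective is piecewise smooth, and the point with all $x_i=2/15$ is strictly feasible. Since $A$ is strictly diagonally dominant, it is invertible, and $f_\mu$ is strongly convex for finite $\mu$. By Corollary~\ref{co:classes} and Theorem~\ref{th:pd}, all three dynamics are semi-globally exponentially stable.
\end{example}

\begin{example}[Strong convexity is not sufficient]
Minimize $f(x)=x^2+|x|^{3/2}$ subject to $x=0$. Here $Z=\{0\}$ and $\TT(x,\lambda)=(f_\mu'(x)+\lambda,-x)$. On the curve $\lambda=-f_\mu'(x)$, we have $\nm{\TT(z)}=|x|\le d(z)^2$. So~\eqref{E} fails on every ball, and (SPD) is not exponentially stable for any $\mu$. On the other hand, $|f'_\mu(x)|\le c|x|^{1/2}$ on bounded sets, which gives (E$_3$), and~\eqref{D1} holds with $\alpha=2$. Theorem~\ref{th:poly} yields $d(z(t))=O(1/t)$.
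\end{example}

\section{Conclusions}\label{sec6}

We have shown that the primal and dual oscillations of a saddle-point flow balance on every time scale, so that damping one variable damps both. For augmented Lagrangians, this makes the error bound an exact criterion for exponential stability, with no regularity assumption on the objective or the constraints. For the projected primal-dual dynamics, it gives global exponential stability at a rate of optimal order. Several questions remain open. Without augmentation, condition~\eqref{D1} is only a sufficient form of damping, and we do not have an exact criterion. The best universal constants and the optimal exponent under~\eqref{D2} are also undetermined. Finally, a discrete-time version of Proposition~\ref{pr:equi} would allow these rates to be transferred to explicit and event-triggered implementations.

\section*{Appendix}
\setcounter{theorem}{0}
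\renewcommand{\thetheorem}{A.\arabic{theorem}}

The two facts below are standard. The second is the integral inequality of Haraux and Komornik~\cite[Theorem 8.1]{Kom}.

\begin{lemma}[Exponential averages]\label{lm:avg}
Let $u$ be bounded and measurable on $[0,+\infty)$.
\begin{enumerate}[(i)]
\item The average $\bar u$ is Lipschitz, and $\tau\dot{\bar u}=\bar u-u$ almost everywhere. If $u$ is Lipschitz, then the average of $\dot u$ equals $\dot{\bar u}$.
\item $\nm{\bar u}^2\le\overline{\nm{u}^2}$ pointwise, and $\nm{\bar u}_{[0,\infty)}\le\nm{u}_{[0,\infty)}$.
\item $\LN{u-\bar u}^2\le\LN{u}^2+\tau\nm{\bar u(N)}^2$ for all $N>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) follows by differentiating the definition and integrating by parts. Part~(ii) follows from Jensen's inequality and Fubini's theorem. For~(iii), integrate over $[0,N]$ the identity
\[
\nm{u}^2=\nm{u-\bar u}^2+\nm{\bar u}^2-\tau\dds\nm{\bar u}^2,
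\]
which is a consequence of~(i).
\end{proof}

\begin{lemma}[Integral inequality]\label{lm:HK}
Let $\delta:[0,+\infty)\to[0,+\infty)$ be nonincreasing, and suppose that $\int_s^\infty\delta\le T\delta(s)$ for some $T>0$ and all $s\ge0$. Then $\delta(t)\le\ee^{1-t/T}\delta(0)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The function $F(s)=\int_s^\infty\delta$ satisfies $\dot F\le-F/T$ almost everywhere, so $F(s)\le T\delta(0)\ee^{-s/T}$. For $t\ge T$, monotonicity gives $T\delta(t)\le F(t-T)$, which is the claim. For $t\le T$, the claim follows from $\delta(t)\le\delta(0)$.
\end{proof}

\end{document}
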